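# A short monotone proof of well-posedness for the homogeneous Boltzmann system of gas mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamba and Pavić-Čolić proved global existence and uniqueness for the spatially homogeneous Boltzmann system of a monatomic gas mixture with hard potentials and integrable angular kernels. We give a short, self-contained proof. One explicit increasing sequence of compactly supported subsolutions yields existence, uniqueness and uniform-in-time moment bounds. The proof uses no abstract ODE theorem, fixed-point theorem, compactness argument or stability estimate. A short additional argument weakens the hypothesis on the data to finite mass and energy.

## 1. Introduction

### 1.1. The system

Consider $I$ species with molecular masses $m_i>0$, and put $\mu_i=m_i/\sum_\ell m_\ell\le1$. We regard a vector of distribution functions as one function on $X=\{1,\dots,I\}\times\mathbb R^3$. Integration over $X$ includes the sum over species. Throughout, $x=(i,v)$ and $y=(j,v_*)$. Set

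$$\langle x\rangle=(1+\mu_i|v|^2)^{1/2},\qquad \|g\|_k=\int_X|g|\,\langle x\rangle^k\,dx,\qquad L^1_k=\{g:\|g\|_k<\infty\}.$$

Let $u=v-v_*$, $\hat u=u/|u|$, $r=m_i/(m_i+m_j)$ and $V=rv+(1-r)v_*$. We ignore the null set $u=0$. A collision with parameter $\sigma\in S^2$ produces $x'=(i,v')$ and $y'=(j,v_*')$, where

$$v'=V+(1-r)|u|\sigma,\qquad v_*'=V-r|u|\sigma .$$

It conserves momentum, and $\langle x'\rangle^2+\langle y'\rangle^2=\langle x\rangle^2+\langle y\rangle^2$. The collision kernel is $\mathcal B=|u|^{\gamma_{ij}}b_{ij}(\hat u\cdot\sigma)$, with

$$\gamma_{ij}=\gamma_{ji}\in(0,1],\qquad b_{ij}=b_{ji}\ge0,\qquad 0<\beta_{ij}:=\int_{S^2}b_{ij}(\hat u\cdot\sigma)\,d\sigma<\infty .$$

Write $\gamma=\min\gamma_{ij}$ and $\Gamma=\max\gamma_{ij}$. The Cauchy problem is

$$\partial_tf=Q(f),\quad f(0)=f_0,\qquad Q(g)(x)=\int_X\int_{S^2}\mathcal B\,\big[g(x')g(y')-g(x)g(y)\big]\,d\sigma\,dy. \tag{1}$$

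### 1.2. Results

**Theorem 1.** *Let $0\le f_0\in L^1_2$, with $M=\|f_0\|_0>0$ and $E=\|f_0\|_2$. Then (1) has exactly one nonnegative solution $f\in C([0,\infty);L^1_2)\cap C^1((0,\infty);L^1_0)$ such that $\|f(t)\|_2\le E$ for all $t$.*

*This solution conserves the number of particles of each species, the total momentum and the total energy. It belongs to $C^1((0,\infty);L^1_k)$ for every $k$.*

*For each $k>2$ there are $\kappa,K>0$, depending only on $k$, the molecular masses and the kernels, such that for all $t>0$*

$$\|f(t)\|_k\le\max\{\|f_0\|_k,R_k\},\qquad \|f(t)\|_k\le R_k\big(1-e^{-\gamma KEt/k}\big)^{-k/\gamma}, \tag{2}$$

*where $R_k=M\big(KE/(\kappa M)\big)^{k/\gamma}$.*

The main theorem of Gamba and Pavić-Čolić [GP, Theorem 2.3] is stated in terms of a class $\Omega$. It consists of the nonnegative functions with zero total momentum for which there exist positive constants $c_0,C_0,c_2,C_2,C_{2+\varepsilon}$, independent of time, such that

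$$c_0\le\|g\|_0\le C_0<c_2\le\|g\|_2\le C_2,\qquad \|g\|_{2+\varepsilon}\le C_{2+\varepsilon},\qquad \|g\|_{k_*}\le C_{k_*}.$$

Here $\varepsilon>0$, the exponent $k_*\ge2+2\Gamma$ depends on the mass ratios and the kernels, and $C_{k_*}$ is an explicit constant recalled in Section 4.

**Corollary 2 (the theorem of [GP]).** *If $f_0\in\Omega$, then (1) has a unique solution in $C([0,\infty);\Omega)\cap C^1((0,\infty);L^1_2)$.*

We prove this with the same constant $C_{k_*}$ as in [GP].

### 1.3. Previous work

The proof in [GP] applies a theorem on differential equations in closed convex subsets of Banach spaces [Ma], following Bressan and Alonso–Gamba (see [AG]). It verifies Hölder continuity, a sub-tangent condition and a one-sided Lipschitz condition. It also needs an angular averaging (Povzner) lemma, which is effective only for sufficiently high moments, and a strictly positive lower bound for the collision frequency.

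The strongest previous result for this system known to me is due to Alonso, Gamba and Pavić-Čolić [AGP]. It requires a moment of order greater than $2+\Gamma-\min_i\max_j\gamma_{ij}$, and again uses an averaging lemma and the abstract ODE theorem. It also covers polyatomic gases and a wider range of exponents, which are not considered here.

For a single species, Mischler and Wennberg [MW] proved existence and uniqueness assuming only finite mass and energy.

Three ideas used below come from earlier work.

- Adding a multiple of $f$ to both sides to make the equation order preserving, and deducing uniqueness from minimality, is Arkeryd's method [Ar]. He used it for one species with four finite moments. Grünfeld [Gr] gave an abstract version.
- Lemma 3 is an inequality of Povzner type [Po]. Its leading coefficient appears, for even integer $k$, in the work of Alonso and Orf on non-cutoff mixtures [AO]. The exponents $\max_j\gamma_{ij}$ are also used there.
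- In Section 5, a factor $t$ gained in a lower moment offsets the blow-up of a higher moment at $t=0$. This idea is from [MW].

### 1.4. What is new

The simplification rests on three points.

1. We arrange the monotone iteration so that every iterate is a compactly supported subsolution of (1) itself. The kernel is never truncated and every moment computation is automatically justified. A single moment inequality then gives both energy conservation and (2).
2. In the rest frame of the slower particle, the Povzner inequality takes a few lines. It holds for every real $k>2$ and every mass ratio, so no threshold $k_*$ is needed.
3. The added term is linear in the mass and the energy, and grows no faster than the kernel. It does not force a fourth moment, which Corollary 2 does not assume.

The only lower bound on the collision frequency that we use is the triangle inequality. To my knowledge, Theorem 1 is also new as a statement, since for mixtures it needs no moment above the energy.

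The estimates (2) give the generation and propagation of polynomial moments studied in [GP]. We do not discuss the separate theorem of [GP] on exponential moments.

Sections 2–4 contain the complete proof of Corollary 2. Section 5 is needed only for data outside $L^1_{2+\Gamma}$.

## 2. Collision estimates

The triangle inequality gives

$$\langle x\rangle\le|u|+\mu_j^{-1/2}\langle y\rangle,\qquad |u|\le\mu_i^{-1/2}\langle x\rangle+\mu_j^{-1/2}\langle y\rangle .$$

Put $\rho_{ij}=(\mu_i\mu_j)^{-\gamma_{ij}/2}$. Since $s\mapsto s^{\gamma_{ij}}$ is subadditive,

$$\langle x\rangle^{\gamma_{ij}}-\rho_{ij}\langle y\rangle\ \le\ |u|^{\gamma_{ij}}\ \le\ \rho_{ij}\big(\langle x\rangle^{\gamma_{ij}}+\langle y\rangle^{\gamma_{ij}}\big). \tag{3}$$

The measure $\mathcal B\,d\sigma\,dx\,dy$ has the two usual symmetries. The first is $(x,y,\sigma)\mapsto(x',y',\hat u)$, which in the coordinates $(V,|u|,\hat u,\sigma)$ exchanges $\hat u$ and $\sigma$. The second is $(x,y,\sigma)\mapsto(y,x,-\sigma)$, which exchanges $x'$ and $y'$.

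By the first symmetry, (3), and $\langle x'\rangle\le\langle x\rangle\langle y\rangle$, the bilinear map defining $Q$ is bounded from $L^1_{k+\Gamma}\times L^1_{k+\Gamma}$ to $L^1_k$. Hence, for $k\ge0$,

$$Q:L^1_{k+\Gamma}\to L^1_k\quad\text{is continuous, and bounded on bounded sets.} \tag{4}$$

For $g\in L^1_{k+\Gamma}$ and $|\phi|\le C\langle x\rangle^k$, the two symmetries give

$$\int Q(g)\phi=\frac12\iiint\mathcal B\,g(x)g(y)\big[\phi(x')+\phi(y')-\phi(x)-\phi(y)\big]\,d\sigma\,dx\,dy. \tag{5}$$

This vanishes when $\phi$ is $1$, the indicator of a species, $m_iv$, or $\langle x\rangle^2$.

**Lemma 3.** *For every $k>2$ there are constants $0<\kappa\le\min\beta_{ij}$ and $K_{ij}>0$ such that, whenever $\langle y\rangle\le\langle x\rangle$,*

$$\int_{S^2}\big(\langle x'\rangle^k+\langle y'\rangle^k\big)b_{ij}\,d\sigma\le(\beta_{ij}-\kappa)\langle x\rangle^k+K_{ij}\langle x\rangle^{k-1}\langle y\rangle. \tag{6}$$

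*Proof.* Put $\theta=2r(1-r)(1-\hat u\cdot\sigma)$. Then $0<\theta<1$ for $\sigma\ne\pm\hat u$. We have

$$v'-v_*=ru+(1-r)|u|\sigma,\qquad v_*'-v_*=r(u-|u|\sigma).$$

Squaring, and using $\mu_jr=\mu_i(1-r)$, gives

$$\mu_i|v'-v_*|^2=(1-\theta)\,\mu_i|u|^2,\qquad \mu_j|v_*'-v_*|^2=\theta\,\mu_i|u|^2 .$$

Since $\sqrt{\mu_i}\,|u|\le\langle x\rangle+|v_*|$, it follows with $C=3/\min_\ell\sqrt{\mu_\ell}$ that

$$\langle x'\rangle\le1+|v_*|+\sqrt{\mu_i}\,|v'-v_*|\le\sqrt{1-\theta}\,\langle x\rangle+C\langle y\rangle .$$

In the same way, $\langle y'\rangle\le\sqrt\theta\,\langle x\rangle+C\langle y\rangle$. The mean value theorem and $\langle y\rangle\le\langle x\rangle$ now yield

$$\langle x'\rangle^k+\langle y'\rangle^k\le\big[(1-\theta)^{k/2}+\theta^{k/2}\big]\langle x\rangle^k+2k(1+C)^k\langle x\rangle^{k-1}\langle y\rangle .$$

Integrate against $b_{ij}$, and take $K_{ij}=2k(1+C)^k\beta_{ij}$ and

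$$\kappa=\min_{i,j}\int_{S^2}\big[1-(1-\theta)^{k/2}-\theta^{k/2}\big]b_{ij}\,d\sigma .$$

This number does not depend on $\hat u$, and it is positive because $k>2$. ∎

Below, $\kappa$ and $K_{ij}$ may be any constants for which Lemma 3 holds. We set

$$K=\max_{i,j}\rho_{ij}(2K_{ij}+\kappa).$$

**Lemma 4.** *If $k>2$ and $g\ge0$ is integrable with bounded support, then*

$$\int Q(g)\langle x\rangle^k\le K\|g\|_2\|g\|_k-\kappa\iint\langle x\rangle^{k+\gamma_{ij}}g(x)g(y)\,dx\,dy. \tag{7}$$

*Proof.* Let $\Psi(x,y)=\langle x\rangle^k\big(2\rho_{ij}K_{ij}\langle y\rangle-\kappa|u|^{\gamma_{ij}}\big)$. We claim that

$$\int_{S^2}\mathcal B\,\big[\langle x'\rangle^k+\langle y'\rangle^k-\langle x\rangle^k-\langle y\rangle^k\big]\,d\sigma\le\Psi(x,y)+\Psi(y,x).$$

Both sides are symmetric, so assume $\langle y\rangle\le\langle x\rangle$. By (6) and $\kappa\le\beta_{ij}$, the left side is at most

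$$-\kappa|u|^{\gamma_{ij}}\big(\langle x\rangle^k+\langle y\rangle^k\big)+K_{ij}|u|^{\gamma_{ij}}\langle x\rangle^{k-1}\langle y\rangle .$$

By (3), $|u|^{\gamma_{ij}}\le2\rho_{ij}\langle x\rangle$, which proves the claim.

By (5), therefore, $\int Q(g)\langle x\rangle^k\le\iint\Psi(x,y)g(x)g(y)$. The lower bound in (3) gives $\Psi(x,y)\le\langle x\rangle^k\big(K\langle y\rangle-\kappa\langle x\rangle^{\gamma_{ij}}\big)$, and (7) follows. ∎

## 3. Proof of Theorem 1

### Step 1. An increasing sequence of subsolutions

Let $\lambda(x)=\max_j\langle x\rangle^{\gamma_{ij}}$ and $L=\max\beta_{ij}\rho_{ij}$. For $0\le g\in L^1_2$ define

$$H[g]=L\big(\lambda\|g\|_0+\|g\|_2\big),\qquad P(g)=Q(g)+H[g]\,g,$$

and put $h=H[f_0]=L(\lambda M+E)$. Explicitly,

$$P(g)(x)=\iint\mathcal B\,g(x')g(y')\,d\sigma\,dy+g(x)\int\big[L\lambda(x)+L\langle y\rangle^2-\beta_{ij}|u|^{\gamma_{ij}}\big]g(y)\,dy .$$

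The bracket is nonnegative by (3). Hence $P$ is monotone: $0\le g\le\tilde g$ implies $0\le P(g)\le P(\tilde g)$.

Let $\chi_n$ be the indicator of $\{\langle x\rangle\le2^n\}$. Define $g_0=0$ and, for $n\ge1$,

$$g_n(t)=e^{-th}\chi_nf_0+\int_0^te^{-(t-s)h}P(g_{n-1}(s))\,ds. \tag{8}$$

By induction and monotonicity, $0\le g_{n-1}\le g_n$. By induction and conservation of energy in a collision, $P(g_{n-1})$ and $g_n$ vanish where $\langle x\rangle>2^n$. Since $h$ is bounded on bounded sets, $g_n\in C^1([0,\infty);L^1_k)$ for every $k$, and

$$\partial_tg_n=P(g_{n-1})-hg_n. \tag{9}$$

Next we show that $H[g_n]\le h$ for all $n$. This is clear for $n=0$. If it holds for $n-1$, then

$$\partial_tg_n\le P(g_{n-1})-H[g_{n-1}]\,g_{n-1}=Q(g_{n-1}).$$

Integrating against $1$ and $\langle x\rangle^2$ shows that $\|g_n(t)\|_0$ and $\|g_n(t)\|_2$ are nonincreasing in $t$. They are therefore at most $M$ and $E$, so $H[g_n]\le h$.

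It follows that each iterate is a subsolution of (1):

$$\partial_tg_n\le P(g_n)-H[g_n]\,g_n=Q(g_n). \tag{10}$$

By monotone convergence, for each $t$ the sequence $g_n(t)$ converges in $L^1_2$ to a limit $f(t)\ge e^{-th}f_0$. The defects of mass and energy,

$$\delta(t)=M-\|f(t)\|_0,\qquad \eta(t)=E-\|f(t)\|_2,$$

are nonnegative, and $h-H[f]=L(\delta\lambda+\eta)$. Integrate (9) in time and let $n\to\infty$. By (4) and dominated convergence,

$$f(t)=f_0+\int_0^t\big[Q(f)-L(\delta\lambda+\eta)f\big]\,ds\qquad\text{in }L^1_0. \tag{11}$$

### Step 2. Moments

Fix $k>2$ and $T>0$, and put $\alpha=\gamma/k$. Take $n$ so large that $\chi_nf_0\ne0$, and let $Y(t)=\|g_n(t)\|_k>0$.

The double integral in (7) is at least $\|g\|_0\|g\|_{k+\gamma}$. By Hölder's inequality this is at least $\|g\|_0^{1-\alpha}\|g\|_k^{1+\alpha}$. Since $\|g_n(t)\|_0$ is nonincreasing, (10) and (7) give

$$Y'\le KE\,Y-\kappa\|g_n(T)\|_0^{1-\alpha}\,Y^{1+\alpha}\qquad\text{on }[0,T].$$

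Equivalently, $(Y^{-\alpha})'+\alpha KE\,Y^{-\alpha}\ge\alpha\kappa\|g_n(T)\|_0^{1-\alpha}$. Integrate this linear inequality and let $n\to\infty$. With the convention $\infty^{-\alpha}=0$, monotone convergence gives

$$\|f(T)\|_k^{-\alpha}\ \ge\ e^{-\alpha KET}\,\|f_0\|_k^{-\alpha}+\big(1-e^{-\alpha KET}\big)\frac{\kappa\,\|f(T)\|_0^{1-\alpha}}{KE}. \tag{12}$$

The function $\|f(T)\|_0$ is positive and nonincreasing. Hence every moment of $f$ is locally bounded on $(0,\infty)$. If $f_0\in L^1_k$, then $\|f\|_k$ is locally bounded on $[0,\infty)$.

### Step 3. The defects vanish

In this step assume $f_0\in L^1_{2+\Gamma}$, which holds for all $f_0\in\Omega$. Section 5 removes this assumption.

By Step 2 and (4), the integrand in (11) is locally bounded in $L^1_2$. We may therefore integrate (11) against $1$ and $\langle x\rangle^2$. The term $Q(f)$ drops out, leaving

$$\delta(t)=L\int_0^t\!\!\int(\delta\lambda+\eta)f\,dx\,ds,\qquad \eta(t)=L\int_0^t\!\!\int(\delta\lambda+\eta)f\,\langle x\rangle^2\,dx\,ds. \tag{13}$$

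Thus $\delta\le\eta$. Since $\lambda\le\langle x\rangle^\Gamma$, we get

$$\eta(t)\le2L\int_0^t\|f(s)\|_{2+\Gamma}\,\eta(s)\,ds .$$

Gronwall's lemma gives $\eta=\delta=0$.

### Step 4. Regularity and bounds

Now (11) reads $f(t)=f_0+\int_0^tQ(f)\,ds$, and $\|f(t)\|_0=M$, $\|f(t)\|_2=E$. The fraction in (12) equals $R_k^{-\alpha}$, so (12) gives both bounds in (2).

By (4), $f$ is Lipschitz in time with values in $L^1_0$. The inequality $\|g\|_k^2\le\|g\|_0\|g\|_{2k}$ and (2) show that $f$ is continuous on $(0,\infty)$ in every $L^1_k$. By (4), so is $Q(f)$. Hence $f\in C^1((0,\infty);L^1_k)$ for every $k$.

Continuity in $L^1_2$ at $t=0$ holds because $e^{-th}f_0\to f_0$ in $L^1_2$ and

$$\|f(t)-e^{-th}f_0\|_2=E-\|e^{-th}f_0\|_2\to0 .$$

The remaining conservation laws follow from (5).

### Step 5. Uniqueness

Let $\tilde f$ be another solution in the class of Theorem 1. By (5), $\|\tilde f(t)\|_0=M$, and by assumption $\|\tilde f(t)\|_2\le E$. Thus $H[\tilde f]\le h$, so $\partial_t\tilde f+h\tilde f\ge P(\tilde f)$. Using the integrating factor $e^{th}$ on each bounded subset of $X$, we obtain

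$$\tilde f(t)\ge e^{-th}f_0+\int_0^te^{-(t-s)h}P(\tilde f(s))\,ds .$$

Comparison with (8) gives $\tilde f\ge g_n$ for all $n$, by induction. So $\tilde f\ge f$. Both functions have integral $M$, hence $\tilde f=f$. ∎

## 4. Proof of Corollary 2

**Uniqueness.** A solution in $C([0,\infty);\Omega)\cap C^1((0,\infty);L^1_2)$ takes values in $L^1_{2+\Gamma}$. It conserves energy by (5), so it is the solution $f$ of Theorem 1.

**Existence.** We check that $f$ stays in $\Omega$. The conditions on sign, momentum, mass and energy are preserved. By (2), $\|f(t)\|_{2+\varepsilon}$ has the time-independent bound $\max\{\|f_0\|_{2+\varepsilon},R_{2+\varepsilon}\}$, as the definition of $\Omega$ requires. Again by (2), the bound $\|f(t)\|_{k_*}\le C_{k_*}$ is preserved for every constant $C_{k_*}\ge R_{k_*}$.

It remains to check that the particular value in [GP] is large enough. This is only a comparison of constants.

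Write $k=k_*$. By the definition of $k_*$ in [GP], it comes with constants $\mathcal C^{ij}<\beta_{ij}$ such that

$$\int_{S^2}\big(\langle x'\rangle^k+\langle y'\rangle^k\big)b_{ij}\,d\sigma\le\mathcal C^{ij}\big(\langle x\rangle^2+\langle y\rangle^2\big)^{k/2}. \tag{14}$$

Their constant is $C_{k_*}=(B/A)^{k/\gamma}+\max_{z\ge0}\big(Bz-Az^{1+\gamma/k}\big)$, where

$$A=\min_{i,j}(\beta_{ij}-\mathcal C^{ij})\,\frac{c_{lb}}{\max_im_i}\,(IC_0)^{-\gamma/k},\qquad B=2C_2\,S\max_{i,j}\rho_{ij}\mathcal C^{ij},\qquad S=\sum_{\ell=1}^{\lfloor(k+1)/2\rfloor}\binom k\ell .$$

The number $c_{lb}$ is defined in [GP, Appendix B] as $c/2$ times factors that are at most $1$, where $c\le c_0\min_i m_i$. So $c_{lb}/\max_im_i\le M/2$, whatever the value of $C_{2+\varepsilon}$.

By convexity, $(1+z^2)^{k/2}\le1+2^{k/2}z$ on $[0,1]$. Hence (14) allows the choice

$$\kappa=\min_{i,j}(\beta_{ij}-\mathcal C^{ij}),\qquad K_{ij}=2^{k/2}\mathcal C^{ij}$$

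in Lemma 3. Letting $v,v_*\to0$ in (14) shows that $K_{ij}\ge2\beta_{ij}\ge\kappa$. Thus $K\le3\cdot2^{k/2}\max\rho_{ij}\mathcal C^{ij}$.

We also have $S\ge2^{k/2}$. For $2\le k\le4$ this holds because $S\ge k\ge2^{k/2}$. For $k>4$, use $\binom k\ell\ge(k/\ell)^\ell\ge2^\ell$ for $\ell\le k/2$, which gives

$$S\ge4+\sum_{\ell=2}^{\lfloor k/2\rfloor}2^\ell=2^{\lfloor k/2\rfloor+1}.$$

Since $E\le C_2$ and $M\le C_0$, we conclude that $KE\le2B$ and $\kappa M^{1-\gamma/k}\ge2A$. Therefore

$$R_k=\Big(\frac{KE}{\kappa M^{1-\gamma/k}}\Big)^{k/\gamma}\le(B/A)^{k/\gamma}\le C_{k_*}.\qquad∎$$

## 5. Data with only finite energy

To finish Theorem 1, we prove that $\delta=\eta=0$ for arbitrary $0\le f_0\in L^1_2$. The other steps of Section 3 did not use a higher initial moment.

By (5), a species absent from $f_0$ is absent from every solution. We may delete such species beforehand, keeping the $\mu_i$ and the constants $\gamma,\kappa,K$. So assume every species is present, and fix $T>0$.

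**A time-weighted moment bound.** Let $D(t)=\int\lambda\langle x\rangle^2f(t)\,dx$. We claim that

$$\int_0^Tt\,D(t)\,dt<\infty. \tag{15}$$

On $[0,T]$ we have $g_n(t)\ge e^{-Th}\chi_nf_0$. So there is $c_T>0$ such that, for all large $n$ and all $t\le T$, each species of $g_n(t)$ has integral at least $c_T$. Put

$$k=2+\gamma/2,\qquad Y=\|g_n\|_k,\qquad D_n=\int\lambda\langle x\rangle^kg_n\,dx,\qquad J_n=\int_0^TtD_n\,dt<\infty .$$

In the double integral of (7), keep for each $i$ only one $j$ maximizing $\gamma_{ij}$. Together with (10), this gives

$$Y'+\kappa c_TD_n\le KE\,Y .$$

Since $k=\frac23\cdot2+\frac13(k+\gamma)$, Hölder's inequality gives $Y\le E^{2/3}D_n^{1/3}$. Multiply the differential inequality by $t$, integrate by parts, and apply Hölder's inequality in time:

$$\kappa c_TJ_n\le(1+KET)\int_0^TY\,dt\le(1+KET)\,E^{2/3}J_n^{1/3}\Big(\int_0^Tt^{-1/2}dt\Big)^{2/3}.$$

Thus $J_n$ is bounded in $n$, and (15) follows by monotone convergence.

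**The defects vanish.** The first identity in (13) follows from (11) as before. For the second, Step 2 allows us to integrate the equation against $\langle x\rangle^2$ on $[t_0,t]$ for any $t_0>0$. We then let $t_0\to0$, using monotone convergence and

$$0\le\eta(t_0)\le E-\|e^{-t_0h}f_0\|_2\to0 .$$

So (13) holds. In particular, $\delta\le\eta$ and $\eta$ is nondecreasing.

Since $\int(\lambda+1)f\le2E$, the first identity in (13) gives $\delta(t)\le2LE\,t\,\eta(t)$. Substituting this into the second yields

$$\eta(t)\le LE\int_0^t\big(1+2L\,sD(s)\big)\,\eta(s)\,ds .$$

The coefficient is integrable on $[0,T]$ by (15). Gronwall's lemma gives $\eta=\delta=0$ on $[0,T]$. Since $T$ was arbitrary, the proof of Theorem 1 is complete. ∎
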